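\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\chz}{c_{\rm HZ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{From Viterbo's Inequality to Mahler's, without Billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Artstein-Avidan, Karasev and Ostrover proved that the product of a centrally
symmetric convex body and its polar has Hofer--Zehnder capacity $4$, so that
Viterbo's volume--capacity inequality for this product implies Mahler's
inequality for the body. We give a direct proof, which compares the action of
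a closed characteristic with the sum and with the product of the lengths of
its two projections. It uses neither Minkowski billiards nor the theory of
capacities of non-smooth bodies. The description of the shortest billiard
trajectories follows from the same computation.
\end{abstract}

\section{Introduction and Main Results}

This note contains a short proof of the theorem of Artstein-Avidan, Karasev
and Ostrover~\cite{AKO} that connects the conjectures of Viterbo and Mahler.
The substance of that theorem is the bound $\chz(K\times K^\circ)\ge4$ for a
centrally symmetric convex body $K$. We obtain it as follows. Let $(q,p)$ be a
closed characteristic of action $A$ on a convex body containing
$K\times K^\circ$, and let $\ell(q)$ and $\ell(p)$ be the lengths of its
projections in the norms with unit balls $K$ and $K^\circ$. Then
\[
4A\le \ell(q)\,\ell(p)\qquad\text{and}\qquad \ell(q)+\ell(p)\le 2A,
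\]
each by a computation of a few lines. Hence $4A\le A^2$, and $A\ge4$.

We begin with the notation and some background.

\subsection{Mahler's Inequality}

A convex body is a compact convex set with non-empty interior, and it is
\emph{symmetric} if it is invariant under $x\mapsto -x$. We regard $\R^n_p$ as
the dual of $\R^n_q$. Throughout, $K\subset\R^n_q$ is a symmetric convex body,
$K^\circ=\{p : \ip pq\le1 \text{ for all } q\in K\}\subset\R^n_p$ is its
polar, and
\[
\|q\|=\max_{y\in K^\circ}\ip yq,\qquad \|p\|_*=\max_{x\in K}\ip px
\]
are the norms with unit balls $K$ and $K^\circ$. Mahler~\cite{Ma} conjectured
that
\begin{equation}\label{eq:mahler}
\Vol(K\times K^\circ)\ge 4^n/n!,
\end{equation}
and proved this for $n=2$. The case $n=3$ is due to Iriyeh and
Shibata~\cite{IS}, and a recent preprint of OpenAI~\cite{OAI} gives a proof in
all dimensions.

\subsection{Symplectic Capacities}

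Give $\R^{2n}=\R^n_q\times\R^n_p$ the form $\omega=\sum_i dq_i\wedge dp_i$.
Two capacities appear below. One is the Hofer--Zehnder capacity $\chz$,
recalled in Section~\ref{sec:HZ}. The other is the cylindrical capacity
$\overline c(U)$, the infimum of the numbers $\pi r^2$ such that a
neighbourhood of $U$ embeds symplectically into $B^2(r)\times\R^{2n-2}$. Both
are monotone under inclusion, both are multiplied by $\alpha$ under a linear
map that multiplies $\omega$ by $\alpha>0$, and $\chz\le\overline c$
(see~\cite{HZ}).

\subsection{Viterbo's Inequality}

Viterbo's symplectic isoperimetric conjecture~\cite{V} asserts that
\begin{equation}\label{eq:viterbo}
c(\Sigma)^n\le n!\,\Vol(\Sigma)
\end{equation}
for every normalized capacity $c$ and every convex body
$\Sigma\subset\R^{2n}$. Haim-Kislev and Ostrover~\cite{HKO} disproved it in
this generality, with a body that is not symmetric. We therefore state the
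implication for one body at a time, the form in which it is actually proved
in~\cite{AKO}.

\subsection{Main Results}

The three theorems below are from~\cite{AKO}. Our contribution is their proof.

\begin{theorem}\label{thm:main}
If \eqref{eq:viterbo} holds for $c=\chz$ and $\Sigma=K\times K^\circ$, then
$K$ satisfies \eqref{eq:mahler}. In particular, the symplectic isoperimetric
conjecture implies the Mahler conjecture.
\end{theorem}

\begin{theorem}\label{thm:cap}
Every symmetric convex body $K$ satisfies $\chz(K\times K^\circ)=4$. More
generally, for every symmetric convex body $T\subset\R^n_p$,
\[
\chz(K\times T)=\overline c(K\times T)=4\inrad_{T^\circ}(K),
\]
where $\inrad_{T^\circ}(K)=\max\{r : rT^\circ\subset K\}$.
\end{theorem}

\begin{theorem}\label{thm:billiard}
The least $\|\cdot\|$-length of a closed $K^\circ$-billiard trajectory in $K$
is $4$. It is attained by every two-bounce trajectory between points
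$\pm a\in\partial K$ and, if $K$ is strictly convex, by no other.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
By Theorem~\ref{thm:cap} and \eqref{eq:viterbo},
$4^n=\chz(K\times K^\circ)^n\le n!\Vol(K\times K^\circ)$.
\end{proof}

In~\cite{AKO}, Theorem~\ref{thm:cap} is deduced from
Theorem~\ref{thm:billiard}. The deduction rests on the theorem of
Artstein-Avidan and Ostrover~\cite{AO} that $\chz(K\times T)$ is the length of
the shortest closed $T$-billiard trajectory in $K$. Since $K\times T$ is not
smooth, that theorem requires extending the action formula for $\chz$ to
non-smooth bodies and analysing the characteristics along
$\partial K\times\partial T$.

The simplest earlier proof known to us is that of Akopyan, Balitskiy, Karasev
and Sharipova~\cite{ABKS}; see~\cite{BMP} for a recent account. It has three
steps. The capacity is identified with a billiard length by~\cite{AO}. A closed
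billiard trajectory cannot be translated into the interior of $K$, following
Bezdek and Bezdek~\cite{BB}. Finally, a closed curve of length $\ell$ lies in a
ball of radius $\ell/4$. We keep the last step, which is a two-line folklore
estimate (see~\cite{CK} for the Euclidean case) and appears below as
\eqref{eq:ball}. We dispense with the first two. The lower bound for the
capacity can then be read off from the definition of $\chz$
(Remark~\ref{rem:def}).

Playing the length of a characteristic against its action is an old idea,
familiar from Clarke's dual principle~\cite{Cl} and from the work of Croke and
Weinstein~\cite{CW}. Gluskin and Ostrover~\cite{GO} and Akopyan and
Karasev~\cite{AK} applied it with a single norm on $\R^{2n}$. For
$K\times K^\circ$ the estimate of~\cite{AK} gives $2+1/n$. Here the two
projections are measured separately and their lengths are multiplied, which
gives the sharp constant. The preprint~\cite{OAI} proves the stronger statement
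that $K\times K^\circ$ has Gromov width $4$ for $n\ge2$, by a much longer
complex-analytic construction that we do not use.

\medskip
\noindent{\bf Structure of the paper:}
Section~\ref{sec:HZ} recalls closed characteristics.
Section~\ref{sec:two} proves the two inequalities, and
Section~\ref{sec:proofs} derives Theorems~\ref{thm:cap}
and~\ref{thm:billiard} from them.

\section{The Hofer--Zehnder Capacity and Closed Characteristics}\label{sec:HZ}

All curves are Lipschitz, integrals are taken over one period, and relations
involving derivatives hold for almost every $t$. The \emph{action} of a closed
curve $\gamma=(q,p)$ in $\R^{2n}$ is
\begin{equation}\label{eq:action}
A(\gamma)=\int\ip p{\dot q}\,dt=\int\ip{-\dot p}{q}\,dt,
\end{equation}
where the second equality is integration by parts.

\begin{definition}
A \emph{closed characteristic} of a convex body $\Sigma\subset\R^{2n}$ is a
non-constant closed curve $\gamma=(q,p)$ on $\partial\Sigma$ along which
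$(-\dot p,\dot q)$ is an outer normal to $\Sigma$. That is,
\begin{equation}\label{eq:normal}
\ip{-\dot p}{x}+\ip y{\dot q}\ \le\ \ip{-\dot p}{q}+\ip p{\dot q}
\qquad\text{for all }(x,y)\in\Sigma .
\end{equation}
\end{definition}

If $\partial\Sigma$ is smooth, these are, up to parametrization, the periodic
solutions of Hamilton's equations $(-\dot p,\dot q)=\nabla H$ on
$\partial\Sigma$, where $H$ is a defining function of $\Sigma$. As
in~\cite{AKO}, the following classical theorem may be taken as the definition
of $\chz$ for smooth convex bodies.

\begin{theorem}[{\cite[\S3.5]{HZ}}]\label{thm:HZ}
If $\Sigma\subset\R^{2n}$ is a convex body with smooth boundary, then
$\chz(\Sigma)$ is the least action of a closed characteristic of $\Sigma$.
\end{theorem}

Billiards are needed only to make sense of Theorem~\ref{thm:billiard}. A
\emph{closed $K^\circ$-billiard trajectory in $K$} is the projection $q$ of a
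closed characteristic $(q,p)$ of $K\times K^\circ$. After a reversal of time,
this includes both the proper and the gliding trajectories of~\cite{AKO,AO}.

\section{Two Inequalities for Closed Curves}\label{sec:two}

For a closed curve $\gamma=(q,p)$ put $\ell(q)=\int\|\dot q\|\,dt$ and
$\ell(p)=\int\|\dot p\|_*\,dt$.

\subsection{The Product of the Lengths}

\begin{lemma}\label{lem:product}
Every closed curve $\gamma=(q,p)$ satisfies $4A(\gamma)\le\ell(q)\,\ell(p)$.
\end{lemma}

\begin{proof}
Take any point $a$ of the curve $q$, let $b$ be the point half its length
further on, and put $m=(a+b)/2$. Each point $q(t)$ lies on an arc of length
$\ell(q)/2$ between $a$ and $b$, so
\begin{equation}\label{eq:ball}
\|q(t)-m\|\le\tfrac12\bigl(\|q(t)-a\|+\|q(t)-b\|\bigr)\le\tfrac14\,\ell(q).
\end{equation}
Since $\int\dot p\,dt=0$, it follows that
\begin{equation}\label{eq:product}
A(\gamma)=\int\ip{-\dot p}{q-m}\,dt\le\tfrac14\,\ell(q)\,\ell(p).
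\end{equation}
This is the required inequality.
\end{proof}

\subsection{The Sum of the Lengths}

\begin{lemma}\label{lem:sum}
Every closed characteristic $\gamma=(q,p)$ of a convex body
$\Sigma\supset K\times K^\circ$ satisfies $\ell(q)+\ell(p)\le2A(\gamma)$.
\end{lemma}

\begin{proof}
Maximizing the left side of \eqref{eq:normal} over $x\in K$ and
$y\in K^\circ$ gives
$\|\dot p\|_*+\|\dot q\|\le\ip{-\dot p}{q}+\ip p{\dot q}$.
Integrate and use \eqref{eq:action}.
\end{proof}

\begin{corollary}\label{cor:four}
Every closed characteristic of a convex body $\Sigma\supset K\times K^\circ$
has action $A\ge4$.
\end{corollary}

\begin{proof}
The curve is not constant, so $A>0$ by Lemma~\ref{lem:sum}. By the two lemmas,
\[
4A\le\ell(q)\,\ell(p)\le\Bigl(\frac{\ell(q)+\ell(p)}2\Bigr)^2\le A^2.\qedhere
\]
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:cap}}]
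Let $\lambda>1$. Smooth convex bodies are dense in the Hausdorff metric
\cite[\S3.4]{Sch}, so there is one, $\Sigma$, with
$K\times K^\circ\subset\Sigma\subset\lambda(K\times K^\circ)$. By
Theorem~\ref{thm:HZ} and Corollary~\ref{cor:four},
\[
\lambda^2\,\chz(K\times K^\circ)\ge\chz(\Sigma)\ge4 .
\]
Letting $\lambda\to1$ gives $\chz(K\times K^\circ)\ge4$, which is all that
Theorem~\ref{thm:main} requires.

The rest is the supporting cylinder argument of \cite[Remark~4.2]{AKO}.
Dilating $K$ multiplies the three quantities in the theorem by the same factor,
so we may assume $\inrad_{T^\circ}(K)=1$. Then $K^\circ\subset T$, and hence
$4\le\chz(K\times T)\le\overline c(K\times T)$.

To bound $\overline c$ from above, pick $u\in T^\circ\cap\partial K$ and
$v\in K^\circ$ with $\ip vu=1$. Complete $u$ to a basis of $\R^n_q$ by vectors
in $\ker v$, and use the dual basis in $\R^n_p$. The resulting coordinates are
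symplectic, and both $q_1=\ip vq$ and $p_1=\ip pu$ lie in $[-1,1]$ on
$K\times T$. For $s>1$, the map given in polar coordinates by
\[
\rho^2=2s(q_1+s)/\pi,\qquad\theta=\pi p_1/s
\]
satisfies $\rho\,d\rho\wedge d\theta=dq_1\wedge dp_1$ and embeds the square
$(-s,s)^2$ into the disc of area $4s^2$. Thus $\overline c(K\times T)\le4s^2$
for every $s>1$.
\end{proof}

\begin{remark}\label{rem:def}
Only the elementary half of Theorem~\ref{thm:HZ} was used, and it can be
checked directly. By definition~\cite{HZ}, $\chz(\Sigma)$ is the supremum of
$\max H$ over the smooth functions $H\ge0$ on the interior of $\Sigma$ that
vanish on a non-empty open set, equal $\max H$ outside a compact set, and have
no non-constant periodic orbit of period at most $1$. Let $g$ be the gauge of
the smooth body $\Sigma$ above. Take $H=f(g^2)$, where $f$ is smooth on
$[0,1]$, vanishes near $0$, is constant near $1$, and satisfies $0\le f'<4$.
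Then $\max H=f(1)$ can be made arbitrarily close to $4$. If $\gamma$ is a
non-constant orbit of period $\tau$ on the level $g^2=\sigma$, then
$\gamma/\sqrt\sigma$ is a closed characteristic of $\Sigma$, and its action is
$f'(\sigma)\tau$ by Euler's identity. Corollary~\ref{cor:four} forces $\tau>1$.
Hence $\chz(\Sigma)\ge4$.
\end{remark}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:billiard}}]
For a curve on $\partial(K\times K^\circ)$, condition \eqref{eq:normal} is
equivalent to
\begin{equation}\label{eq:billiard}
\ip p{\dot q}=\|\dot q\|\qquad\text{and}\qquad\ip{-\dot p}q=\|\dot p\|_* .
\end{equation}
So a closed characteristic $\gamma=(q,p)$ of $K\times K^\circ$ has
$\ell(q)=\ell(p)=A(\gamma)$, and $\ell(q)\ge4$ by Corollary~\ref{cor:four}.
Given $a\in\partial K$, choose $v\in K^\circ$ with $\ip va=1$. The rectangle
with successive vertices $(-a,v)$, $(a,v)$, $(a,-v)$, $(-a,-v)$ satisfies
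\eqref{eq:billiard}. It projects to the two-bounce trajectory between $\pm a$,
whose length is $4$.

Now let $K$ be strictly convex and let $\ell(q)=\ell(p)=A(\gamma)=4$. Then
$\dot p\ne0$ on a set of positive measure, and $q\in\partial K$ at almost all
such times by \eqref{eq:billiard}. We may therefore take $a\in\partial K$ in
the proof of Lemma~\ref{lem:product}. By \eqref{eq:ball} we have $q-m\in K$,
and equality in \eqref{eq:product} gives $\ip{-\dot p}{q-m}=\|\dot p\|_*$
almost everywhere. So at some time both $q$ and $q-m$ maximize the non-zero
functional $-\dot p$ on $K$. Strict convexity gives $m=0$, that is, $b=-a$. The
two halves of $q$ now join $a$ to $-a$ and have length $2=\|a-(-a)\|$. In a
strictly convex norm the only shortest path between two points is the segment,
so $q$ runs once along $[-a,a]$ in each direction.
\end{proof}

\end{document}
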